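\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\PSL}{\mathrm{PSL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that test paths are quasigeodesic\\ in the Cannon--Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadre, Maher, Pfaff and Uyanik showed that a geodesic in the fiber of a closed fibered hyperbolic $3$-manifold becomes a uniform quasigeodesic in the Cannon--Thurston metric when its points are flowed to explicit heights, determined by their distances to the invariant laminations in the unit tangent bundle. We give a short proof of this theorem. We also reprove their result that the vertical projection onto this quasigeodesic is coarsely Lipschitz.
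\end{abstract}

\tableofcontents

\section{Introduction}

Gadre, Maher, Pfaff and Uyanik \cite{GMPU} attach to a geodesic in the fiber of a fibered hyperbolic $3$-manifold an explicit path in the universal cover, its \emph{test path}, and prove that test paths are uniformly quasigeodesic. We derive their theorem from two observations.

\begin{enumerate}
\item Up to bounded error, the height of the test path is determined by two transverse measures, and the monodromy rescales these measures exactly.
\item A path in the ladder joining two points of the test path can be diverted through any intermediate point of the test path at bounded cost.
\end{enumerate}

Below we recall the metric, discuss earlier work, state the results and outline the proof.

\subsection{The Cannon--Thurston metric}

Let $S$ be a closed orientable hyperbolic surface, with universal cover $\HH^2$, and let $f\colon S\to S$ be a pseudo-Anosov map with stretch factor $k>1$. Write $(\Lambda_+,dx)$ and $(\Lambda_-,dy)$ for its invariant measured geodesic laminations, lifted to $\HH^2$. The \emph{Cannon--Thurston metric} is the path pseudometric $d_X$ on $X=\HH^2\times\RR$ with length element
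\[ ds^2=k^{2z}dx^2+k^{-2z}dy^2+(\log k)^2dz^2 . \]
We call $z$ the \emph{height}, the lines $\{p\}\times\RR$ the \emph{flow lines}, and $\gamma\times\RR$ the \emph{ladder} over a geodesic $\gamma\subset\HH^2$.

Cannon and Thurston \cite{CT} proved that $X$ is quasi-isometric to $\HH^3$, and that the inclusion $\iota(p)=(p,0)$ extends continuously to a map $\partial\HH^2\to\partial X=S^2$. We need these two facts only to discuss limit points.

\subsection{Earlier work on quasigeodesics}

McMullen \cite{McM} built quasigeodesics in the singular solv metric from saddle connections. Hamenst\"adt \cite{Ham05}, Mj and Sardar \cite{MS}, and Kapovich and Sardar \cite{KS} gave constructions for more general hyperbolic extensions and bundles. The test paths of \cite{GMPU} are distinguished by having their height given by a function on the unit tangent bundle, which is used for the effective estimates in \cite{GMPU2}. Hamenst\"adt \cite{Ham26} has since given a short dynamical proof of a singularity theorem from \cite{GMPU2}, which does not involve test paths. We know of no proof of the theorem below other than the original one.

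That proof cuts a geodesic into corner segments and straight segments. It builds bottlenecks from rectangles over the former, with separate arguments for small and large angles, analyzes the complementary polygons over the latter, and finishes with a uniform progress criterion. The argument here treats all points of the geodesic alike, and uses no result from \cite{GMPU}.

Several ideas are borrowed. From \cite{GMPU} we take the idea that a bottleneck occurs at a height where both transverse measures have definite size, and the comparison of transverse measure with fellow traveling length. A related use of segments that are long in every fiber appears in Gadre and Hensel \cite{GH}. Lemma~\ref{lem:ladder} and its proof are due to Mitra \cite{Mit1,Mit2}; we include the proof in our notation. The exponential penalty in Section~\ref{sec:detour} is an instance of the flaring of Bestvina and Feighn \cite{BF}. Moving back to a compact set by mapping classes and taking a limit is a standard device, see for example Mosher \cite{Mos}.

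\subsection{Test paths}

The \emph{extended lamination} $\oL_\pm$ consists of the leaves of $\Lambda_\pm$ together with all diagonals of its complementary ideal polygons. We call all of these geodesics leaves of $\oL_\pm$. Let $\oL^1_\pm\subset T^1\HH^2=\PSL(2,\RR)$ be the set of unit vectors tangent to them, in either direction, and let $d_{\PSL}$ be a left invariant Riemannian distance on $\PSL(2,\RR)$. Geodesics $\gamma$ in $\HH^2$ have unit speed, and $\gamma^1(t)$ is the tangent vector at $\gamma(t)$.

\begin{definition}[\cite{GMPU}]
For $\theta>0$ and $v\in T^1\HH^2$ put
\[ r_\pm(v)=\max\Big\{1,\ \log\frac{\theta}{d_{\PSL}(v,\oL^1_\pm)}\Big\},
\qquad h_\theta(v)=\log_k r_+(v)-\log_k r_-(v). \]
The \emph{test path} of $\gamma$ is $\tau_\gamma(t)=\big(\gamma(t),h_\theta(\gamma^1(t))\big)$.
\end{definition}

The test path is defined exactly when $\gamma$ is not a leaf of $\oL_+$ or $\oL_-$. We call such geodesics \emph{admissible}. In \cite{GMPU} a geodesic is \emph{non-exceptional} if its endpoints are not vertices of complementary polygons and have distinct images in $S^2$. A path $\tau\colon\RR\to X$ is an \emph{unparametrized $(Q,\kappa)$-quasigeodesic} if there is a proper non-decreasing $\rho\colon\RR\to\RR$ such that
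\[ \tfrac1Q|s-t|-\kappa\le d_X\big(\tau(\rho(s)),\tau(\rho(t))\big)\le Q|s-t|+\kappa
\qquad\text{for all } s,t. \]

\begin{theorem}\label{thm:main}
For every $\theta>0$ there are $Q\ge1$ and $\kappa\ge0$ such that, for every admissible geodesic $\gamma$, the test path $\tau_\gamma$ is an unparametrized $(Q,\kappa)$-quasigeodesic in $X$ with the same limit points as $\iota(\gamma)$. Every non-exceptional geodesic is admissible.
\end{theorem}

This contains the main result \cite[Theorem 3]{GMPU}, which is the statement for one small $\theta$ and non-exceptional $\gamma$. Section 3 of that paper is phrased for ``suited'' pairs of laminations, with bounded geometry assumed at one step. Our argument uses the map $f$, so it concerns the pseudo-Anosov setting of their main result. We also recover \cite[Proposition 4]{GMPU}.

\begin{proposition}\label{prop:vertical}
For every $\theta>0$ there is $C$ such that for all admissible $\gamma$ and all $s,t$,
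\[ d_X(\tau_\gamma(s),\tau_\gamma(t))\le C\,d_X\big(\iota(\gamma(s)),\iota(\gamma(t))\big)+C . \]
\end{proposition}

\subsection{Overview}

In Section~\ref{sec:background} we show that distances may be computed inside the ladder. We then replace $r_\pm$ by comparable quantities $1+M_\pm$, where the \emph{overlap} $M_\pm$ measures how long $\gamma$ follows a leaf of $\oL_\pm$ by the leaves of the other lamination that cross both. This gives a model for the height function.

In Section~\ref{sec:qg} we apply powers of $f$ to show that, at the model height, a bounded interval around any point of $\gamma$ carries a definite amount of both transverse measures. A path that passes this interval at vertical distance $D$ from the model height saves at most $2D$ in vertical length, and pays a multiple of $k^D$ in horizontal length. So the model path satisfies the reverse triangle inequality up to an additive constant, and the theorem follows.

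\section{Laminations, ladders and overlaps}\label{sec:background}

Constants never depend on the geodesic $\gamma$, and we write $u\asymp u'$ if $u/u'$ is bounded above and below by positive constants. ``By symmetry'' refers to reversing $\gamma$, or to exchanging $(\Lambda_+,dx,f,z)$ with $(\Lambda_-,dy,f^{-1},-z)$.

\subsection{Laminations and pseudo-Anosov maps}

Two geodesics \emph{cross} if they meet transversely. We use the following textbook facts, see \cite[Chapters 4--6]{CB} and \cite[Chapter 11]{Kap}.

\begin{itemize}
\item[(L1)] The complementary regions of $\Lambda_\pm$ are finite sided ideal polygons. The transverse measures are locally finite, $\pi_1(S)$-invariant measures on the sets of leaves, with full support and no atoms.
\item[(L2)] Every complete geodesic crosses a leaf of $\Lambda_+$ or of $\Lambda_-$.
\item[(L3)] After an isotopy, $f$ preserves both laminations. A lift to $\HH^2$, also written $f$, multiplies the measure of a set of leaves by $k$ for $\Lambda_+$, and by $1/k$ for $\Lambda_-$.
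\end{itemize}

Let $x(p,q)$ and $y(p,q)$ be the measures of the sets of leaves of $\Lambda_+$ and of $\Lambda_-$ that separate $p$ from $q$. These are continuous pseudometrics on $\HH^2$, additive along geodesics. Hence so is
\[ d_z=k^zx+k^{-z}y,\qquad\text{and}\qquad d_z(fp,fq)=d_{z+1}(p,q). \]
Write $[p,q]$ for the hyperbolic geodesic segment, and $(p\cdot q)^z_o=\frac12\big(d_z(o,p)+d_z(o,q)-d_z(p,q)\big)$ for the Gromov product.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] A geodesic is a leaf of $\oL_+$ if and only if $x$ vanishes along it, and similarly for $\oL_-$ and $y$. The sets $\oL^1_+$ and $\oL^1_-$ are closed and a positive distance apart.
\item[(b)] The pseudometric $d_0$ is quasi-isometric to the hyperbolic metric.
\item[(c)] There is $\delta$ such that $d_z(o,[p,q])\le (p\cdot q)^z_o+\delta$ for all $z,o,p,q$.
\end{itemize}
\end{lemma}

\begin{proof}
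(a) A geodesic that crosses no leaf of $\Lambda_+$ is a leaf or a diagonal. Crossing is an open condition, so a geodesic that crosses one leaf crosses a set of leaves of positive measure, and $\oL^1_\pm$ is closed. The two sets are disjoint by (L2), and $T^1S$ is compact.

(b) By (L2) and compactness of $T^1S$, the $d_0$-lengths of all geodesic segments of some fixed length lie between two positive constants. Now use additivity.

(c) Hyperbolic geodesics are $d_z$-geodesics after reparametrization. By (b), the $d_z$ with $0\le z\le1$ are therefore uniformly Gromov hyperbolic \cite[III.H.1.9]{BH}. Every other $d_z$ is isometric to one of these by a power of $f$. The inequality follows from thinness of the triangle $opq$.
\end{proof}

\subsection{Ladders are undistorted}

The length of a path in $X$ lies between the maximum and the sum of the integrals of $k^zdx$, $k^{-z}dy$ and $(\log k)|dz|$. So flow lines are geodesics, and if a path of length at most $R\log k$ joins $(p,z)$ to $(p',z')$, then
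\begin{equation}\label{eq:short}
|z-z'|\le R\qquad\text{and}\qquad d_z(p,p')\le 2Rk^R\log k .
\end{equation}
By Lemma~\ref{lem:basic}(b), the flow line over $p$ thus leaves every bounded subset of $X$ as $p\to\infty$ in $\HH^2$.

Fix a geodesic $\gamma$, and write $(t,z)$ for the point $(\gamma(t),z)$ of its ladder. For an interval $I=[s,t]$, write $x(I)$ or $x[s,t]$ for $x(\gamma(s),\gamma(t))$, and similarly for $y$ and $d_z$. A \emph{staircase} is a finite concatenation of horizontal segments $I\times\{z\}$, which we give length $d_z(I)$, and vertical segments $\{t\}\times[z,z']$, which we give length $|z-z'|$. Let $d_\gamma$ be the infimum of the lengths of staircases joining two points.

\begin{lemma}[Mitra]\label{lem:ladder}
There is $C$ such that $d_X\le Cd_\gamma$ and $d_\gamma\le Cd_X+C$ on every ladder.
\end{lemma}

\begin{proof}
The first inequality is clear. For $(p,z)\in X$ choose $q\in\gamma$ minimizing $d_z(p,q)$, with $q=p$ if $p\in\gamma$, and put $\Pi(p,z)=(q,z)$. For any $q'\in\gamma$, Lemma~\ref{lem:basic}(c) gives
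\[ (p\cdot q')^z_q=d_z(p,q)-(q\cdot q')^z_p=d_z(p,[q,q'])-(q\cdot q')^z_p\le\delta . \]
Suppose a path of length at most $\log k$ joins $(p,z)$ to $(p',z')$, and let $\Pi(p',z')=(q',z')$. A Gromov product for $d_z$ is the combination of those for $x$ and $y$ with weights $k^{z}$ and $k^{-z}$, so it changes by a factor of at most $k$ between $z$ and $z'$. With \eqref{eq:short}, this gives
\[ d_z(q,q')=(p\cdot q')^z_q+(p\cdot q)^z_{q'}
\le\delta+k\,(p'\cdot q)^{z'}_{q'}+d_z(p,p')\le(1+k)\delta+2k\log k . \]
So the two images are a bounded $d_\gamma$-distance apart. To get the second inequality, cut a path in $X$ into pieces of length at most $\log k$ and apply $\Pi$ to their endpoints.
\end{proof}

\subsection{Overlaps measure the distance to the laminations}

\begin{definition}
For a leaf $\ell$ of $\oL_+$, let $y_\ell(p,q)$ be the measure of the set of leaves of $\Lambda_-$ that cross $\ell$ and separate $p$ from $q$. Put
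\[ m_+(p,o,q)=\sup_{\ell\in\oL_+}\min\{y_\ell(p,o),\,y_\ell(o,q)\}, \]
and define $m_-$ by exchanging the laminations. The \emph{overlaps} of $\gamma$ at $t$ are
\[ M_\pm(t)=\sup_{a\le t\le c}m_\pm(\gamma(a),\gamma(t),\gamma(c)). \]
\end{definition}

The last supremum is a monotone limit as $a\to-\infty$ and $c\to\infty$. Each $y_\ell$ is a pseudometric bounded by $y$, so replacing $o$ by $o'$ changes $m_+$ by at most $y(o,o')$, and similarly changes $m_-$ by at most $x(o,o')$. Thus, when the overlaps are finite,
\begin{equation}\label{eq:lip}
|M_+(s)-M_+(t)|\le y[s,t],\qquad |M_-(s)-M_-(t)|\le x[s,t].
\end{equation}
The map $f$ acts on geodesics through their endpoints. This action preserves crossing, and hence preserves $\oL_\pm$. So by (L3),
\begin{equation}\label{eq:scale}
m_\pm(fp,fo,fq)=k^{\mp1}m_\pm(p,o,q),
\end{equation}
while deck transformations leave $m_\pm$ unchanged.

\begin{lemma}\label{lem:compare}
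For every geodesic $\gamma$ and every $t$ we have $r_\pm(\gamma^1(t))\asymp 1+M_\pm(t)$, with constants depending on $\theta$. In particular the overlaps of an admissible geodesic are finite.
\end{lemma}

\begin{proof}
By symmetry, consider $r_+$. Let $v=\gamma^1(t)$, and let $\ell$ be a leaf of $\oL_+$, with set of unit tangent vectors $\ell^1$. Let $I_1,I_2\subset\ell$ be the orthogonal projections of the two rays of $\gamma$ from $\gamma(t)$, with hyperbolic lengths $|I_1|,|I_2|\in[0,\infty]$.

Choose upper half plane coordinates in which $\ell$ is the imaginary axis, $|\gamma(t)|=1$, and the modulus is non-decreasing along $\gamma$. If $\gamma$ runs from $\xi$ to $\eta$, then $|I_1|=\log(1/|\xi|)$ and $|I_2|=\log|\eta|$. The functions $\xi$, $1/\eta$ and the logarithm of the modulus of the base point are smooth coordinates on $T^1\HH^2$ near the upward vector at $i$, and in them $\ell^1$ is the third axis. If either $d_{\PSL}(v,\ell^1)$ or $\max\{|\xi|,1/|\eta|\}$ is small, then $v$ is near that vector, so the two quantities are comparable. Hence in all cases
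\begin{equation}\label{eq:plane}
\max\Big\{1,\ \log\frac{\theta}{d_{\PSL}(v,\ell^1)}\Big\}\asymp 1+\min\{|I_1|,|I_2|\}.
\end{equation}

By Lemma~\ref{lem:basic}(a), a leaf of $\Lambda_-$ that crosses $\ell$ does so at a definite angle. Its projection to $\ell$ therefore lies within a constant $D$ of the crossing point. So the leaf crosses the $j$th ray if the crossing point lies in $I_j$, further than $D$ from its ends. It misses that ray if the crossing point is further than $D$ from $I_j$. Let $Y_j$ be the measure of the leaves of $\Lambda_-$ that cross both $\ell$ and the $j$th ray. Since $y=d_0$ along $\ell$, Lemma~\ref{lem:basic}(b) gives $1+Y_j\asymp1+|I_j|$. Substitute this in \eqref{eq:plane} and take the supremum over $\ell$, noting that $M_+(t)=\sup_\ell\min\{Y_1,Y_2\}$.
\end{proof}

\section{Quasigeodesics in the Cannon--Thurston metric}\label{sec:qg}

For an admissible geodesic $\gamma$, put $R_\pm=1+M_\pm$, and define the \emph{model height} and the \emph{model path} by
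\[ g(t)=\log_k\frac{R_+(t)}{R_-(t)},\qquad \sigma(t)=(t,g(t)). \]
By \eqref{eq:lip}, $\sigma$ is continuous for $d_\gamma$. By Lemma~\ref{lem:compare}, $\sigma(t)$ is a uniformly bounded distance from $\tau_\gamma(t)$. The main step is the following reverse triangle inequality, which we prove in Section~\ref{sec:detour}.

\begin{proposition}\label{prop:reverse}
There is $K\ge0$ such that for all admissible $\gamma$ and all $a\le b\le c$,
\[ d_\gamma(\sigma(a),\sigma(b))+d_\gamma(\sigma(b),\sigma(c))\le d_\gamma(\sigma(a),\sigma(c))+K. \]
\end{proposition}

\subsection{The test path is quasigeodesic}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:reverse}]
The path $\sigma$ is continuous, and it leaves every bounded set in both directions because the flow lines over $\gamma(t)$ do. So there is an increasing sequence $(t_i)_{i\in\ZZ}$ with $d_\gamma(\sigma(t_i),\sigma(t_{i+1}))=K+1$. By continuity, $t_i\to\pm\infty$ as $i\to\pm\infty$. Proposition~\ref{prop:reverse} and induction on $|i-j|$ give
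\[ |i-j|\le d_\gamma(\sigma(t_i),\sigma(t_j))\le(K+1)|i-j| . \]
The proposition also shows that $\sigma([t_i,t_{i+1}])$ lies within $2K+1$ of $\sigma(t_i)$. Let $\rho$ be the homeomorphism of $\RR$ that maps each $[i,i+1]$ affinely onto $[t_i,t_{i+1}]$. Then $\sigma\circ\rho$ is a uniform quasigeodesic for $d_\gamma$, and so for $d_X$ by Lemma~\ref{lem:ladder}. The same follows for $\tau_\gamma\circ\rho$, which is a bounded distance away.

In a Gromov hyperbolic space, the endpoints of a geodesic segment far from a base point have large Gromov product. The vertical segment from $\iota(\gamma(t))$ to $\tau_\gamma(t)$ is a geodesic that leaves every bounded set as $t\to\pm\infty$. So $\iota(\gamma(t))$ and $\tau_\gamma(t)$ have the same limits.

Finally, suppose $\gamma$ is a leaf of $\oL_\pm$. Then $d_z[-T,T]\to0$ as $z\to\pm\infty$. So $\iota(\gamma(-T))$ is joined to $\iota(\gamma(T))$ by two vertical segments and a horizontal segment of length at most $1$, all of which leave every bounded set as $T\to\infty$. The endpoints of $\gamma$ therefore have the same image in $S^2$, and $\gamma$ fails to be non-exceptional.
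\end{proof}

\subsection{Properties of the model height}

Both lemmas in this section use the following \emph{renormalization} of a triple $a\le b\le c$ by an integer $n$. Let $p,o,q$ be the images of $\gamma(a),\gamma(b),\gamma(c)$ under $f^n$. As $d_n$ is additive along $\gamma$, we have $(p\cdot q)^0_o=0$. So Lemma~\ref{lem:basic}(c) gives $o'\in[p,q]$ with $d_0(o,o')\le\delta$, and by \eqref{eq:scale},
\begin{equation}\label{eq:renorm}
\big|\,m_\pm(p,o',q)-k^{\mp n}m_\pm(\gamma(a),\gamma(b),\gamma(c))\,\big|\le\delta .
\end{equation}

\begin{lemma}\label{lem:product}
There is $A\ge1$ such that $M_+(b)M_-(b)\le A$ for all admissible $\gamma$ and all $b$. Consequently
\begin{equation}\label{eq:between}
M_\pm(b)/A\le k^{\pm g(b)}\le R_\pm(b).
\end{equation}
\end{lemma}

\begin{proof}
No vector is close to both $\oL^1_+$ and $\oL^1_-$. So by Lemma~\ref{lem:compare}, with $\theta=1$, there is $B$ such that $\min\{M_+,M_-\}\le B$ at every point of every geodesic. Let $m_\pm=m_\pm(\gamma(a),\gamma(b),\gamma(c))$, and renormalize by $n$. Applying the bound at the point $o'$ of a complete geodesic containing $[p,q]$, and using \eqref{eq:renorm}, we get
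\[ \min\{k^{-n}m_+,\,k^nm_-\}\le B+\delta\qquad\text{for every } n\in\ZZ. \]
If $m_+m_->0$, choose $n$ so that these two numbers differ by a factor of at most $k$. Then $m_+m_-\le k(B+\delta)^2$. Now let $a\to-\infty$ and $c\to\infty$.

For \eqref{eq:between}, note that $M_\pm R_\mp\le M_\pm+A\le AR_\pm$ and $R_\mp\ge1$.
\end{proof}

\begin{lemma}\label{lem:both}
There is $L\ge2$ with the following property. Let $\gamma$ be admissible, let $w=g(b)$, and let $J=[a,c]\ni b$ satisfy $d_w[a,b]=d_w[b,c]=L$. Then
\[ k^wx(J)\ge1/L\qquad\text{and}\qquad k^{-w}y(J)\ge1/L . \]
\end{lemma}

Such an interval $J$ exists for every $b$, by continuity and Lemma~\ref{lem:basic}(b).

\begin{proof}
Otherwise there is a counterexample with $L=j$ for each integer $j\ge2$. By symmetry, we may assume that the first inequality fails for infinitely many $j$. For each of these, renormalize $a\le b\le c$ by the integer $n$ with $n\le w<n+1$. We obtain a segment $[p_j,q_j]$ and a point $o'_j$ on it with
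\[ d_0(p_j,o'_j),\ d_0(o'_j,q_j)\ge j/k-\delta,\qquad x(p_j,q_j)<1/j,\qquad m_+(p_j,o'_j,q_j)\le kA+\delta, \]
where the last bound comes from \eqref{eq:renorm} and \eqref{eq:between}.

After applying deck transformations and passing to a subsequence, the unit tangent vectors to $[p_j,q_j]$ at $o'_j$ converge. The segments $[p_j,o'_j]$ and $[o'_j,q_j]$ then converge to two rays that form a complete geodesic $\ell$. A leaf that crosses the interior of one of these rays separates the endpoints of the corresponding segment for all large $j$. By Fatou's lemma, $x$ vanishes along $\ell$, so $\ell$ is a leaf of $\oL_+$. By Lemma~\ref{lem:basic}(b), both rays then have infinite $y$-measure. Fatou's lemma now gives $y_\ell(p_j,o'_j)\to\infty$ and $y_\ell(o'_j,q_j)\to\infty$, which contradicts the bound on $m_+$.
\end{proof}

\subsection{Detours have bounded cost}\label{sec:detour}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
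It suffices to show that any staircase from $\sigma(a)$ to $\sigma(c)$ can be made to pass through $\sigma(b)$ with a bounded increase in length. Let $w=g(b)$, let $J$ be an interval around $b$ as in Lemma~\ref{lem:both}, and put $I=[s,t]=J\cap[a,c]$.

Let $\beta$ be the part of the staircase from its first point $(s,z_1)$ over $s$ to its last point $(t,z_2)$ over $t$. Replace $\beta$ by the staircase that moves vertically to height $w$, runs along $I\times\{w\}$, and moves vertically to height $z_2$. This passes through $\sigma(b)$, and has length at most $|z_1-w|+|z_2-w|+2L$.

Let $D$ be the distance from $w$ to the interval of heights attained by $\beta$, and let $H$ be the total length of the horizontal segments of $\beta$. The vertical segments of $\beta$ have total length at least $|z_1-w|+|z_2-w|-2D$. So the increase in length is at most
\[ 2L+2D-H. \]
If $D=0$ we are done. Otherwise, by symmetry, $\beta$ stays at heights at least $w+D$. Its horizontal segments cover $I$, so $H\ge k^{w+D}x(I)$.

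If $k^wx(I)\ge1/L$, then $2D-H\le 2D-k^D/L$, which is bounded above independently of $D$.

If $k^wx(I)<1/L$, then $I\ne J$ by Lemma~\ref{lem:both}, so $s=a$ or $t=c$. By symmetry assume $s=a$. Then $\beta$ starts at $\sigma(a)$, so $g(a)\ge w+D$. On the other hand, \eqref{eq:between} gives
\[ y[a,b]\le Lk^w\le LR_+(b),\qquad x[a,b]\le k^{-w}/L\le R_-(b)/2 . \]
By \eqref{eq:lip}, $R_+(a)\le(L+1)R_+(b)$ and $R_-(a)\ge R_-(b)/2$. Hence $D\le g(a)-w\le\log_k(2L+2)$, and the increase in length is again bounded.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Vertical projection is coarsely Lipschitz}

\begin{proof}[Proof of Proposition~\ref{prop:vertical}]
Let $s<t$ and $D=d_\gamma((s,0),(t,0))+1$. By Lemmas~\ref{lem:ladder} and~\ref{lem:compare}, it suffices to bound $d_\gamma(\sigma(s),\sigma(t))$ by a constant multiple of $D$. If $|g(s)|$ and $|g(t)|$ are both at most $\log_k(4Dk^D)$, this follows from the triangle inequality. So by symmetry assume that $w=g(s)$ satisfies $k^w>4Dk^D$.

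A staircase of length at most $D$ from $(s,0)$ to $(t,0)$ stays at heights $|z|\le D$, so $y[s,t]\le Dk^D\le k^w/4$. Also $R_+(s)\ge k^w\ge4$. For $u\in[s,t]$, it follows from \eqref{eq:lip} that $R_+(u)$ is within a factor of $2$ of $R_+(s)$. In particular $M_+(u)\ge1$, so $M_-(u)\le A$ by Lemma~\ref{lem:product}. Hence $|g(u)-w|$ is bounded by a constant $C_1$.

Put $C_2=Lk^{C_1}$. By Lemma~\ref{lem:both}, each $u\in[s,t]$ lies in an interval that extends a $d_w$-distance at most $C_2$ to either side of $u$, and has $y$-measure at least $k^w/C_2$. Every subinterval of $[s,t]$ of $d_w$-length $3C_2$ contains one of these intervals. As $y[s,t]\le k^w$, we get $d_w[s,t]\le3C_2(C_2+1)$. So $d_\gamma(\sigma(s),\sigma(t))\le d_w[s,t]+C_1$ is bounded.
\end{proof}

\end{document}
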